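# Sharp conditions for the rate of convergence of predictive distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n=\sqrt n(\mu_n-a_n)$, where $\mu_n$ and $a_n$ are the empirical and predictive measures of a sequence with law $P$. Berti, Crimaldi, Pratelli and Rigo proved that a stable limit of $\sup_B|C_n(B)|$ passes from a reference law $Q$ to $P\ll Q$ if the empirical process is uniformly integrable under both laws. For exchangeable data, we replace uniform integrability by tightness, and absolute continuity by slow variation of the likelihood ratio. Tightness cannot be relaxed to any rate of growth, and slow variation is necessary when the state space is finite. We also weaken the hypotheses for conditionally identically distributed data. Finally, we characterize the multinomial priors for which $C_n\to0$ in probability. Some of them are singular continuous, which disproves a conjecture of the same authors.

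## 1. Introduction and motivations

When the predictive distribution of a sequence cannot be computed, it is natural to replace it by the empirical distribution. This paper concerns the resulting error at the scale $n^{-1/2}$.

Let $X=(X_1,X_2,\ldots)$ be the coordinate process on $(S^\infty,\mathcal B^\infty)$ and $\mathcal G_n=\sigma(X_1,\ldots,X_n)$. Given two laws $P$ and $Q$ for $X$, put
$$\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad a_n(B)=P(X_{n+1}\in B|\mathcal G_n),\qquad a_n^Q(B)=Q(X_{n+1}\in B|\mathcal G_n),$$
and, with $\mu(B)=\limsup_n\mu_n(B)$,
$$W_n=\sqrt n(\mu_n-\mu),\qquad C_n=\sqrt n(\mu_n-a_n),\qquad C_n^Q=\sqrt n(\mu_n-a_n^Q).$$
We write $\|\cdot\|$ for the sup-norm over a countable class $\mathcal D\subset\mathcal B$. The countably determined classes of [2] reduce to this case. Expectations and probabilistic statements refer to $P$ unless another law is named.

The sequence $X$ is *conditionally identically distributed* (c.i.d.) if $(a_n(B))_{n\ge0}$ is a martingale for every $B\in\mathcal B$; see [3]. In that case $a_n(B)=E(\mu(B)|\mathcal G_n)$. Exchangeable sequences are c.i.d.

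Our starting point is Theorem 1 of Berti, Crimaldi, Pratelli and Rigo [2]. It states that
$$\|C_n^Q\|\to N\text{ stably under }Q\quad\Longrightarrow\quad\|C_n\|\to N\text{ stably under }P,\tag{1}$$
provided $P\ll Q$ and $\|W_n\|$ is uniformly integrable under both $P$ and $Q$. (In [2], $C_n^Q$ is defined as $E_Q(W_n|\mathcal G_n)$. The definitions agree when $X$ is c.i.d. under $Q$, as it is in all the applications there.) Further sufficient conditions, for the rates $\sqrt n$ and $\sqrt{n/\log\log n}$, are in [4]. Central limit theorems beyond the c.i.d. case are in [1], and [6] is a survey.

The problem is also one of merging of opinions [5]. If $P\ll Q$, then $\sum_n\|a_n-a_n^Q\|^2<\infty$ a.s. by [7], so that merging is faster than $n^{-1/2}$ along a set of times of density one; see Sandroni and Smorodinsky [11]. The difficulty in (1) lies in the remaining times.

Throughout, we assume that $P\ll Q$ on each $\mathcal G_n$, with density $f_n$. Absolute continuity on $\mathcal B^\infty$ means that $(f_n)$ is Cauchy in $L^1(Q)$. We shall need only
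$$\rho_n:=E_Q|f_{2n}-f_n|\longrightarrow0,\tag{2}$$
which may hold even if $P\perp Q$.

Our main result (Theorem 1) says that, for exchangeable $P$ and $Q$ and *every* class $\mathcal D$, condition (2) implies
$$\|C_n-C_n^Q\|=o_P(1+\|W_n\|).\tag{3}$$
Thus, if $P\ll Q$, implication (1) requires only that $\|W_n\|$ be tight under $Q$. Nothing is left to verify under $P$. For instance, every exchangeable law dominated by a Ferguson–Dirichlet law satisfies $\sqrt n\,\|\mu_n-a_n\|\overset P\to0$ in total variation (Corollary 2).

None of the hypotheses is superfluous.

- For every $r_n\to\infty$, implication (1) fails for some equivalent exchangeable laws with $\|W_n\|=o_P(r_n)$ (Theorem 9).
- If $S$ is finite and the prior does not charge the boundary of the simplex, (2) is necessary and sufficient for $\|C_n-C_n^Q\|\overset P\to0$, whatever the exchangeable law $Q$ (Theorem 5).
- Statement (3) fails for c.i.d. data, even when $\mathcal D$ consists of one set (Example 10).

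For c.i.d. data, we obtain (1) with no assumption on $W_n$. It suffices that $\|C_n^Q\|$ be uniformly integrable under both laws and that $E\sqrt{\log^+(dP/dQ)}<\infty$. The square root is the best possible power. Another part of the same result (Theorem 4) contains Theorem 1 of [2] for c.i.d. $Q$.

We close this section with two remarks.

(i) For $S=\{0,1\}$, it is conjectured in Section 3.2 of [2] that $C_n\{1\}$ has a non-null stable limit if the prior is singular continuous. Theorem 6 identifies all multinomial priors with $\|C_n\|\overset P\to0$. It shows that, for a singular continuous prior, the limit may be null or may not exist (Corollary 7).

(ii) Necessity of (2) is claimed only for finite $S$, with $\mathcal D$ the power set. It cannot hold for arbitrary $\mathcal D$, since $\mathcal D$ may be trivial.

## 2. Main results

For a random probability measure $N$ on $\mathbb R$, stable convergence $Z_n\to N$ means that $E\{I_H\phi(Z_n)\}\to E\{I_HN(\phi)\}$ for all events $H$ and all bounded continuous $\phi$. By approximation, $I_H$ may be replaced by any integrable variable. So stable convergence under $Q$ implies stable convergence under $P\ll Q$. Hence (1) holds whenever $P\ll Q$ and $\|C_n-C_n^Q\|\overset P\to0$.

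We use the bounded differences inequalities (see [9]). If $Z$ is a function of $l$ independent variables, each of which can change $Z$ by at most $c$, then
$$P(|Z-EZ|>t)\le2e^{-2t^2/(lc^2)},\qquad \operatorname{var}Z\le lc^2/4.$$
De Finetti's theorem is applied to the sequence $(I_B(X_n))_{B\in\mathcal D}$ in $\{0,1\}^{\mathcal D}$, so nothing is required of $S$. Write
$$\Delta_n=a_n-a_n^Q,\qquad\eta_n=\max_{n/2\le j\le n}\rho_j.$$

**Theorem 1.** *Let $X$ be exchangeable under $P$ and $Q$. Along any sequence of integers on which $\eta_n\to0$,*
$$\|C_n-C_n^Q\|=O_P\Big(\eta_n\|W_n\|+\eta_n\sqrt{\log(6/\eta_n)}\Big),\tag{4}$$
*the bound being $0$ if $\eta_n=0$. In particular:*

(a) *Condition (2) implies (3). If also $\|W_n\|$ is tight, then $\|C_n-C_n^Q\|\overset P\to0$.*

(b) *Implication (1) holds if $P\ll Q$ and $\|W_n\|$ is tight under $Q$.*

**Proof.** The idea is to compare a block of future observations with a block already observed. Fix $n\ge5$ and let $k=\lfloor n/5\rfloor$, $m=n-2k$ and $\eta=\eta_n$. Since $n/2\le m\le n$ and $n+k\le2m$,
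$$E_Q|f_n-f_m|\le\eta,\qquad E_Q|f_{n+k}-f_n|\le2\eta.$$
If $\eta=0$, then $\Delta_n=0$ a.s. So assume $\eta>0$ and put $t=\sqrt{\log(6/\eta)}$. Since $\eta\le2$, we have $t\ge1$.

Let $\nu_1,\nu_2,\nu_3$ be the empirical measures of the observations with indices in $(m,m+k]$, $(m+k,n]$ and $(n,n+k]$. Define
$$V=\sqrt k\,\|\nu_3-\nu_2\|,\qquad V'=\sqrt k\,\|\nu_1-\nu_2\|.$$
Note that $V'$ is $\mathcal G_n$-measurable.

Suppose for the moment that the observations are i.i.d. Given the middle block, $V-V'$ has mean $0$ and depends on $2k$ variables, each of which changes it by at most $k^{-1/2}$. Thus $|V-V'|>s$ has probability at most $2e^{-s^2}$. By de Finetti's theorem, this bound persists under any law making $(X_i)_{i>m}$ exchangeable. Both $P$ and $f_m\,dQ$ are such laws. Therefore $D=(|V-V'|-t)^+$ satisfies
$$E_Q(f_{n+k}D)\le\eta/6,\qquad E_Q(f_mD)\le\eta/6,$$
because $\int_t^\infty2e^{-s^2}ds\le e^{-t^2}$.

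The conditional mean of $\nu_3(B)$ given $\mathcal G_n$ is $a_n(B)$ under $P$ and $a_n^Q(B)$ under $Q$. Since $E_Q(f_{n+k}-f_n|\mathcal G_n)=0$,
$$f_n\Delta_n(B)=E_Q\{(f_{n+k}-f_n)(\nu_3(B)-\nu_2(B))\,|\,\mathcal G_n\}.$$
Let $G=\{f_n\le2f_m\}$. Then $P(G^c)\le2E_Q(f_n-f_m)^+\le\eta$. Using $V\le V'+t+D$ and $V'+t\ge1$, we obtain
$$E\Big\{I_G\frac{\sqrt k\,\|\Delta_n\|}{V'+t}\Big\}\le E_Q|f_{n+k}-f_n|+E_Q\{(f_{n+k}+2f_m)D\}\le3\eta.$$
As $n\le9k$, it follows that $\|C_n-C_n^Q\|=O_P(\eta(V'+t))$.

It remains to bound $V'$. Let $\mathcal T$ be the $\sigma$-field given by de Finetti's theorem and $w_n=E(\|W_n\|\,|\mathcal T)$. By Jensen's inequality, $\sqrt n\,w_n$ is nondecreasing, so that $E(V'|\mathcal T)\le2w_k\le6w_n$. By bounded differences, $E(\|W_n\|-w_n)^2\le1/4$. Hence $V'=O_P(1+\|W_n\|)$, which proves (4) and (a).

If $P\ll Q$, then (2) holds by martingale convergence, and tightness passes from $Q$ to $P$. This gives (b). $\square$

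**Corollary 2.** *Let $(S,\mathcal B)$ be a standard Borel space and $Q$ a Ferguson–Dirichlet law. If $X$ is exchangeable and $P\ll Q$, then*
$$\sqrt n\,\sup_{B\in\mathcal B}|\mu_n(B)-a_n(B)|\overset P\longrightarrow0.$$

**Proof.** Let $\mathcal D$ be a countable field generating $\mathcal B$, and let $\alpha$ be the total mass of the parameter of $Q$. Then $\|C_n^Q\|\le\alpha/\sqrt n$. By [12], the directing measure under $Q$ can be written as $\sum_jp_j\delta_{Z_j}$, where $p_j$ has mean $\alpha^{j-1}/(1+\alpha)^j$. Summing the standard deviations over the atoms gives $E_Q\|W_n\|\le\sum_jE_Q\sqrt{p_j}<\infty$. Now apply Theorem 1. $\square$

We turn to c.i.d. data. The next lemma is a form of the Hellinger criterion of [7].

**Lemma 3.** *If $P\ll Q$ and $f=dP/dQ$, then $\sum_n\|\Delta_n\|^2\le\log f+2\log Y$ a.s., for some $Y>0$ with $EY\le1$.*

**Proof.** On $\{f_n>0\}$, let $r=f_{n+1}/f_n$ and $h_n=1-E_Q(\sqrt r|\mathcal G_n)$. The Cauchy–Schwarz inequality gives
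$$\|\Delta_n\|\le\tfrac12E_Q(|r-1|\,|\mathcal G_n)\le\sqrt{2h_n}.$$
Also, $E(r^{-1/2}|\mathcal G_n)=1-h_n$. So $f_n^{-1/2}\prod_{j<n}(1-h_j)^{-1}$ is a positive $P$-martingale with mean $1$. Its limit $Y$ satisfies $\sum_nh_n\le\frac12\log f+\log Y$. $\square$

**Theorem 4.** *Let $X$ be c.i.d. under $P$ and $Q$, with $P\ll Q$ and $f=dP/dQ$. Suppose $\|C_n^Q\|$ is uniformly integrable under $Q$. Then $\|C_n-C_n^Q\|\overset P\to0$, and (1) holds, under either of the following conditions:*

(a) *$\|C_n\|$ is uniformly integrable under $P$;*

(b) *$\|C_n^Q\|$ is uniformly integrable under $P$ and $E\sqrt{\log^+f}<\infty$.*

**Proof.** As in the proof of Theorem 2 of [2], the c.i.d. property makes $\sqrt n\,C_n(B)$ a $P$-martingale and $\sqrt n\,C_n^Q(B)$ a $Q$-martingale. Let $\varepsilon_m=\|C_m-C_m^Q\|$. By the Cauchy–Schwarz inequality and Lemma 3,
$$\frac1n\sum_{m=n}^{2n-1}\varepsilon_m\le\Big(2\sum_{m\ge n}\|\Delta_m\|^2\Big)^{1/2}\longrightarrow0\quad\text{a.s.}\tag{5}$$
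Thus we can choose $m=m(n)\in[n,2n)$ with $E(\varepsilon_m\wedge1)\to0$.

Assume (a). The two martingale properties give
$$f_n(C_n-C_n^Q)(B)=\sqrt{m/n}\;E_Q\{f_mC_m(B)-f_nC_m^Q(B)\,|\,\mathcal G_n\}.$$
Truncating $C_m(B)$ and $C_m^Q(B)$ at $\pm c$ shows that
$$\|f_mC_m-f_nC_m^Q\|\le f_m(\|C_m\|-c)^++f_n(\|C_m^Q\|-c)^++f_m(\varepsilon_m\wedge2c)+c|f_m-f_n|.$$
The last two terms tend to $0$ in $L^1(Q)$. Hence, for all $K,c>0$,
$$\limsup_nE\{\varepsilon_nI_{\{f_n\le K\}}\}\le\sqrt2\,\sup_m\big\{E(\|C_m\|-c)^++KE_Q(\|C_m^Q\|-c)^+\big\}.$$
The right side vanishes as $c\to\infty$. Since $(f_n)$ is tight under $P$, we get $\varepsilon_n\overset P\to0$.

Assume (b). By Lemma 3, $Z=(2\sum_m\|\Delta_m\|^2)^{1/2}$ is integrable. By the martingale property and (5),
$$\|C_n\|\le\sqrt2\,E\Big(Z+\frac1n\sum_{m=n}^{2n-1}\|C_m^Q\|\ \Big|\,\mathcal G_n\Big).$$
Therefore (a) holds. $\square$

Since $\|C_n\|\le E(\|W_n\|\,|\mathcal G_n)$, and likewise under $Q$, the hypotheses of Theorem 1 of [2] imply those of Theorem 4(a).

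Theorem 4 also applies when $\|W_n\|$ is not even tight. Let $Q$ be a Pitman–Yor law on $[0,1]$ with discount $1/2$, concentration $\alpha>0$ and diffuse base measure, and let $\|\cdot\|$ be the total variation distance. If $K_n$ is the number of distinct values among $X_1,\ldots,X_n$, then
$$\|C_n^Q\|=\sqrt n\,\frac{\alpha+K_n/2}{\alpha+n}.$$
Under $Q$, $K_n/\sqrt n$ converges a.s. and in every $L^p$, $p<\infty$, to some $\Lambda>0$; see [10], Theorem 3.8. So $\|C_n\|\overset P\to\Lambda/2$ for every c.i.d. $P$ with a density in $L^2(Q)$. Yet $\|W_n\|$ is not tight, because the $j$th largest atom of $\mu$ has order $j^{-2}$ and the square roots of the atoms are not summable.

## 3. Exchangeable data with finite state space

In this section $S=\{0,1,\ldots,d\}$, $\mathcal D$ is the power set, $X$ is exchangeable, and
$$\mu\{x\}>0\quad\text{a.s. for every }x\in S.\tag{6}$$
Every finite string then has positive probability under $P$, hence under $Q$. Moreover, $\|W_n\|$ and $\|C_n\|$ are bounded in $L^2$. Let $T_n=(n\mu_n\{x\})_{x\in S}$ be the vector of counts and $e_x$ the $x$th unit vector.

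### 3.1. The converse of Theorem 1

**Theorem 5.** *Let $X$ be exchangeable under $Q$ as well. Then $\|C_n-C_n^Q\|\overset P\to0$ if and only if (2) holds.*

**Proof.** Sufficiency follows from Theorem 1. Conversely, suppose $\sqrt n\|\Delta_n\|\overset P\to0$. We first control the posterior variance under $Q$, and then use a stopping argument.

Fix $x\in S$. Let $b(s)$ and $v_x(s)$ be the conditional mean and variance of $\mu\{x\}$ under $Q$, given counts $s$. By Bayes' formula,
$$0\le v_x(s)=b(s)\{b(s+e_x)-b(s)\}\le b(s+e_x)-b(s).$$
Let $r=\lceil\sqrt n\rceil$. For $0\le t\le r$,
$$\frac{P(T_{n+t}=s+te_x|\mu)}{P(T_n=s|\mu)}=\prod_{i=1}^t\frac{(n+i)\mu\{x\}}{s_x+i}.$$
For fixed $K$ and large $n$, this ratio is bounded away from $0$ and $\infty$ on the set where $\mu\{x\}\ge1/K$ and $|s_x-n\mu\{x\}|\le K\sqrt n$. For large $K$, both $T_n$ and $T_{n+t}-te_x$ meet these restrictions with probability close to $1$. So the laws of $(\mu,T_n+te_x)$ and $(\mu,T_{n+t})$ are mutually contiguous, uniformly in $t$.

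By assumption, $b(T_m)-\mu\{x\}=O_P(m^{-1/2})$. Contiguity then yields
$$\sum_{t<r}v_x(T_n+te_x)\le b(T_n+re_x)-b(T_n)=O_P(n^{-1/2}).$$
Let $\tau$ be uniform on $\{0,\ldots,r-1\}$ and independent of $X$. Markov's inequality gives $v_x(T_n+\tau e_x)=O_P(1/n)$, and contiguity gives $v_x(T_{n+\tau})=O_P(1/n)$. Fix $\varepsilon>0$ and put $v=\sum_xv_x$. Averaging over $\tau$, we find $K$ and, for all large $n$, an integer $k\in[n,n+\sqrt n]$ such that
$$P(nv(T_k)>K)<\varepsilon.\tag{7}$$

Let $dR=f_k\,dQ$. This law agrees with $P$ on $\mathcal G_k$ and has predictive distributions $a_m^Q$ for $m\ge k$. For such $m$, define
$$A_m=\{\|a_m^Q-a_k^Q\|>c/\sqrt n\},\qquad B_m=\{\|a_m-a_k^Q\|>c/\sqrt n\}\cup\{\min_xa_m\{x\}<1/c\}.$$
We can fix $c$ so that, for all large $n$,
$$R\Big(\bigcup_{m\ge k}A_m\Big)<2\varepsilon,\qquad P\Big(\bigcup_{m\ge k}B_m\Big)<\varepsilon.$$
The first bound follows from (7) and Doob's inequality. The second follows from Doob's inequality together with $E\|a_k-\mu\|^2=O(1/n)$, $\sqrt n\|\Delta_k\|\overset P\to0$ and (6).

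Let $\sigma$ be the minimum of $5n$ and the first $m\ge k$ at which $A_m\cup B_m$ occurs. For $k\le m<\sigma$ and large $n$, we have $\|\Delta_m\|\le2c/\sqrt n$ and $\min_xa_m^Q\{x\}\ge1/(2c)$. Bound each one-step relative entropy by the chi-square divergence. By the chain rule, the relative entropy of $P$ with respect to $R$ on $\mathcal G_\sigma$ is at most
$$2c(d+1)\sum_{m=k}^{5n}E\Big(\|\Delta_m\|^2\wedge\frac{4c^2}n\Big)\longrightarrow0.$$
By Pinsker's inequality, $P-R\to0$ uniformly on $\mathcal G_\sigma$. Since $A_\sigma,B_\sigma\in\mathcal G_\sigma$, the event $\{\sigma<5n\}$ has probability at most $3\varepsilon+o(1)$ under both laws. Thus $E_Q|f_{5n}-f_k|\le6\varepsilon+o(1)$. It follows that $\rho_{2n}$ and $\rho_{2n+1}$ are at most $12\varepsilon+o(1)$, and $\varepsilon$ is arbitrary. $\square$

### 3.2. The priors for which the limit is null

Let $\pi$ be the prior, that is, the law of $\theta=(\mu\{1\},\ldots,\mu\{d\})$. By (6), it is carried by the open simplex $\Theta\subset\mathbb R^d$. Let $\mathcal I_j$ be the partition of $\mathbb R^d$ into half-open dyadic cubes of side $2^{-j}$. Writing $\hat I$ for the parent of the cube $I$, define
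$$\omega_j=\sum_{I\in\mathcal I_{j+1}}|\pi(I)-2^{-d}\pi(\hat I)|.$$

**Theorem 6.** *$\|C_n\|\overset P\to0$ if and only if $\omega_j\to0$.*

**Proof.** Below, $c$ denotes constants depending only on $d$.

*Sufficiency.* Let $Q$ correspond to the uniform prior $\lambda$ on $\Theta$. Since $\|C_n^Q\|\le(d+1)/\sqrt n$, it is enough to prove (2).

Let $P_\theta$ be the i.i.d. law with parameter $\theta$. For a signed measure $\gamma$ on $\Theta$, let $f_n^\gamma$ be the density of $\int P_\theta\,\gamma(d\theta)$ with respect to $Q$ on $\mathcal G_n$. Then $\rho_n(\gamma)=E_Q|f_{2n}^\gamma-f_n^\gamma|$ is a seminorm, and
$$\rho_n(\gamma)\le2E_Q|f_{2n}^\gamma|\le2|\gamma|(\Theta).$$
Define $\pi_j$ by spreading the mass $\pi(I)$ uniformly over $I$, for each $I\in\mathcal I_j$ contained in $\Theta$, and discarding the other cubes. The discarded mass $\beta_j$ tends to $0$. Fix $l\ge1$, take $j$ with $4^j\le n<4^{j+1}$, and write
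$$\rho_n\le\rho_n(\pi-\pi_{j+l})+\rho_n(\pi_{j+l}-\pi_{j-l})+\rho_n(\pi_{j-l}).\tag{8}$$

If $\theta,\theta'\in\Theta$ lie in the same cube of $\mathcal I_{j+l}$, Pinsker's inequality and the chi-square bound show that the $L^1$-distance between $P_\theta$ and $P_{\theta'}$ on $\mathcal G_{2n}$ is at most $c2^{-l}(\min_x\theta_x)^{-1/2}$. Here $\theta_0=1-\sum_{i\ge1}\theta_i$. So the first term of (8) is at most
$$2\int\Big(2\wedge c2^{-l}(\min_x\theta_x)^{-1/2}\Big)\,\pi(d\theta)+2\beta_{j+l}.$$

The second term is at most $2\sum_{i=j-l}^{j+l-1}(\omega_i+\beta_i)$, which tends to $0$ with $l$ fixed.

For the third term, let $F=d\pi_{j-l}/d\lambda$. Under $Q$, let $\theta'$ be a conditionally independent copy of $\theta$ given $\mathcal G_n$, and let $H$ be the event that $\theta$ and $\theta'$ lie in different cubes of $\mathcal I_{j-l}$. Then
$$\rho_n(\pi_{j-l})\le E_Q|F(\theta)-F(\theta')|=2E_Q(F(\theta)-F(\theta'))^+\le2E_Q\{F(\theta)I_H\}.$$
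The Dirichlet form of the posterior gives $E_Q(|\theta'-\theta|^2\,|\,\theta)\le c/n$. Hence, given $\theta$, the event $|\theta'-\theta|\ge2^{l/2-j}$ has probability at most $c2^{-l}$. The points within $2^{l/2-j}$ of the boundary of their cube have $\pi_{j-l}$-measure at most $c2^{-l/2}$. So the third term is at most $c2^{-l/2}$.

Letting $n\to\infty$ and then $l\to\infty$ in (8) proves (2).

*Necessity.* Suppose $\|C_n\|\overset P\to0$. By $L^2$-boundedness, $E\|\mu_n-a_n\|=o(n^{-1/2})$. Drop the coordinate $0$ from $T_n$, and let $p_n(s)=P(T_n=s)$ for $s\in\mathbb Z^d$. Put $s_0=n-\sum_{i\ge1}s_i$. By exchangeability, with $a_n$ evaluated at $T_n=s$,
$$p_{n+1}(s+e_i)-p_{n+1}(s)=(n+1)\,p_n(s)\Big(\frac{a_n\{i\}}{s_i+1}-\frac{a_n\{0\}}{s_0+1}\Big).$$
If $s/n$ stays in a compact subset of $\Theta$, then $(n+1)a_n\{x\}/(s_x+1)=1+O(\|\mu_n-a_n\|+1/n)$ for every $x$. Therefore, for each compact $K\subset\Theta$,
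$$\sum_{s\in nK}|p_n(s+e_i)-p_n(s)|=o(n^{-1/2}),\qquad i=1,\ldots,d.\tag{9}$$

Fix an integer $L\ge1$ and let $n=L^24^{j+1}$. Obtain $\bar p_n$ by averaging $p_n$ over the lattice points of each cube $nI$, $I\in\mathcal I_j$. These cubes have side $2L\sqrt n$. Averaging one coordinate at a time shows that the sum of $|p_n-\bar p_n|$ over a cube is at most its side times the sum of the absolute increments of $p_n$ along its lattice edges. By (9), the cubes with $I\subset K$ contribute $o(1)$ in total. The other cubes contribute at most $2\pi(\Theta\setminus\operatorname{int}K)+o(1)$, since $T_n/n\to\theta$ a.s. As $K$ is arbitrary,
$$\sum_s|p_n(s)-\bar p_n(s)|\longrightarrow0\quad\text{as }j\to\infty.$$

The cubes $nI$ with $I\in\mathcal I_{j+1}$ have side $L\sqrt n$. Under $\bar p_n$, a point lies within $\sqrt{Ln}$ of the boundary of such a cube with probability at most $c/\sqrt L$. Also, $P(|T_n-n\theta|\ge\sqrt{Ln})\le c/L$. Thus $T_n/n$ and $\theta$ lie in the same cube of $\mathcal I_{j+1}$ except with probability $c/\sqrt L+o(1)$. Since $\bar p_n(nI)=2^{-d}\bar p_n(n\hat I)$,
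$$\omega_j\le2\sum_{I\in\mathcal I_{j+1}}|\pi(I)-\bar p_n(nI)|\le c/\sqrt L+o(1).$$
Letting $j\to\infty$ and then $L\to\infty$ completes the proof. $\square$

Priors that violate (6) can be treated face by face. Let $H$ be the event that $\mu$ has a given support, with $P(H)>0$. Apply Theorem 1 to $P(\cdot|H)$, with $P$ as the reference law. On $H$, the two processes $C_n$ differ by $o_P(1)$. So $\|C_n\|\overset P\to0$ if and only if the restriction of $\pi$ to each open face of positive dimension satisfies the criterion of Theorem 6 within that face.

Singular measures giving nearly equal masses to adjacent intervals are classical; see Kahane [8]. Simple measures of a similar kind settle the conjecture in [2].

**Corollary 7.** *Let $S=\{0,1\}$ and let $\pi$ be the law of $\sum_{j\ge1}2^{-j}\xi_j$, where the $\xi_j$ are independent indicators with means $(1+c_j)/2$. In both of the following cases, $\pi$ is singular continuous.*

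(a) *If $c_j=1/(2\sqrt j)$, then $C_n\{1\}\overset P\to0$.*

(b) *If $c_j=1/2$ when $j$ is a square and $c_j=0$ otherwise, then $C_n\{1\}$ does not converge in distribution.*

**Proof.** Since $c_j\le1/2$, the measure $\pi$ has no atoms. Since $\sum_jc_j^2=\infty$, it is singular by Kakutani's theorem. Moreover, $\omega_j=c_{j+1}$. Theorem 6 gives (a), and shows that $C_n\{1\}$ does not tend to $0$ in case (b).

In case (b), take $n=4^{i^2+i}$. For each fixed $l$, the $\omega_j$ with $|j-i^2-i|\le l$ eventually vanish. The bounds for (8) then give $\eta_n\to0$ along this subsequence. By Theorem 1, $C_n\{1\}\overset P\to0$ along it. Hence there is no limit in distribution. $\square$

## 4. Counterexamples based on Pólya urns

We first show that tightness of $\|W_n\|$ is the exact threshold in Theorem 1(b). The building block is a Riesz product which changes the law of the data moderately but has a large effect on the prediction.

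**Lemma 8.** *Given $p\in(0,1)$ and $b>0$, there are a finite set $S_*\ni0$, a probability $\nu$ on $S_*$ with $\nu\{0\}=1-p$, and $\kappa>0$ with the following property.*

*Let $(Y_n)$ be a Ferguson–Dirichlet sequence with parameter $\kappa\nu$ and directing measure $\theta$. Let $\Phi=(\Phi_i)$ be an independent i.i.d. sequence, uniform on $[0,2\pi]$. Put $\mathcal F_n=\sigma(\Phi,Y_1,\ldots,Y_n)$ and $\theta_n=E(\theta|\mathcal F_n)$. Then, for every $n\ge\kappa^2$, there is $g=g(\Phi,\theta)\ge0$ with $Eg=1$ such that*
$$\max_{A\subset S_*}\sqrt n\,\big|E\{g\,(\theta-\theta_n)(A)\,|\,\mathcal F_n\}\big|>b\quad\text{with probability at least }1/8.\tag{10}$$

**Proof.** Take $S_*=\{0,\pm1,\ldots,\pm M\}$ and $\nu\{\pm i\}=p/(2M)$, with $M$ to be chosen. Let $L=\sqrt{\log M}$ and
$$u_i(\theta)=\sqrt{nM/p}\,(\theta\{i\}-\theta\{-i\}),\qquad g=\prod_{i=1}^M\{1+\cos(Lu_i(\theta)+\Phi_i)\}.$$
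Then $g\ge0$ and $Eg=1$. Put $Z_i=u_i(\theta)-u_i(\theta_n)$ and $\psi_i=Lu_i(\theta_n)+\Phi_i$. The $\psi_i$ are $\mathcal F_n$-measurable, and they are i.i.d. uniform modulo $2\pi$. The maximum in (10) is half the total variation of a signed measure of total mass $0$. So it is at least
$$\frac12\sqrt{p/M}\,\sum_{i=1}^M|E(gZ_i|\mathcal F_n)|.\tag{11}$$

Keep $M$ fixed and let $\kappa\to\infty$, with any $n\ge\kappa^2$. Given $\mathcal F_n$, $\theta$ is Dirichlet with total mass $n+\kappa$ and mean $\theta_n$, and $\theta_n\to\nu$ in probability. By the central limit theorem for Dirichlet vectors, the conditional law of $(Z_1,\ldots,Z_M)$ converges weakly in probability to the standard Gaussian law. Its second moments are bounded. Expanding $g=\prod_h\{1+\cos(\psi_h+LZ_h)\}$ and using $e^{-L^2/2}=M^{-1/2}$, we get
$$E(gZ_i|\mathcal F_n)=-LM^{-1/2}\sin\psi_i\prod_{h\ne i}(1+M^{-1/2}\cos\psi_h)+o_P(1).$$
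With $F=\prod_{h=1}^M(1+M^{-1/2}\cos\psi_h)$, the quantity (11) is therefore at least
$$\frac14\sqrt{p\log M}\;F\;\frac1M\sum_{i=1}^M|\sin\psi_i|+o_P(1).$$

Now $EF=1$ and $EF^2\le e^{1/2}$. By the Paley–Zygmund inequality, $F>1/2$ with probability at least $0.15$. Choose $M$ so large that $\sqrt{p\log M}>16(b+1)$ and that $M^{-1}\sum_i|\sin\psi_i|>1/2$ with probability at least $0.99$. The latter is possible since $E|\sin\psi_i|=2/\pi$. The leading term then exceeds $b+1$ with probability at least $0.14$. So (10) holds for all $n\ge\kappa^2$ once $\kappa$ is large enough. $\square$

**Theorem 9.** *Let $0<r_n\to\infty$. There are a Polish space $S$, a countable class $\mathcal D$ and equivalent exchangeable laws $P$ and $Q$ such that $\|C_n^Q\|\to0$ and $\|W_n\|/r_n\to0$ in probability under both laws, while $\|C_n\|$ is not tight.*

**Proof.** Put $t_0=1$. Given $t_{j-1}$, apply Lemma 8 with $p_j=4^{-j}/\sqrt{t_{j-1}}$ and $b=j$, obtaining $S_j,\nu_j,\kappa_j$. Then choose an integer $t_j>t_{j-1}$ such that
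$$\sqrt{t_j}\ge j\max_{i\le j}\kappa_i,\qquad r_n\ge j\sum_{i\le j}|S_i|\quad\text{for all }n\ge t_j.$$
Let $Q$ be the law of
$$X_n=(U,\Phi,Y_n^1,Y_n^2,\ldots).$$
Here $U$ is uniform on $[0,1)$, $\Phi$ is as in Lemma 8, and $Y^j$ is Ferguson–Dirichlet with parameter $\kappa_j\nu_j$ and directing measure $\theta^j$. All these are independent. Enumerate the dyadic intervals as $J_1,J_2,\ldots$, so that those with $2^k\le j<2^{k+1}$ have length $2^{-k}$ and partition $[0,1)$. Let $\mathcal D$ consist of the sets
$$\{(u,\phi,y^1,y^2,\ldots):u\in J_j,\ y^j\in A\},\qquad j\ge1,\ A\subset S_j.$$

Write $W_n^i$ and $C_n^i$ for the processes associated with $Y^i$, normed by the maximum over subsets of $S_i$. Then $\|W_n\|$ and $\|C_n^Q\|$ are the suprema of $\|W_n^i\|$ and $\|C_n^i\|$ over the $i$ such that $U\in J_i$. We always have
$$\|C_n^i\|\le\kappa_i/\sqrt n,\qquad E_Q\|C_n^i\|\le E_Q\|W_n^i\|\le\min(|S_i|,\,2p_i\sqrt n).$$
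Let $t_{j-1}\le n<t_j$ with $j\ge2$. Treating $i<j$ and $i>j$ separately gives
$$E_Q\{\|C_n^Q\|I_{\{U\notin J_j\}}\}\le\frac1{j-1}+4^{-j},\qquad E_Q\{\|W_n\|I_{\{U\notin J_j\}}\}\le\frac{r_n}{j-1}+4^{-j}.$$
Since $Q(U\in J_j)\to0$, both convergence assertions hold under $Q$.

To find $P$, we use the Baire category argument behind Banach's principle. Let $\mathcal L$ be the closed subspace of $L^1(Q)$ formed by the functions of $(U,\Phi,\theta^1,\theta^2,\ldots)$. For $g\in\mathcal L$, define
$$\Gamma_ng(B)=\sqrt n\,E_Q\{g\,(\mu(B)-a_n^Q(B))\,|\,\mathcal G_n\}.$$
This map is linear in $g$, and $E_Q\|\Gamma_ng\|\le\sqrt n\,E_Q|g|$.

Fix $k$ and let $n=t_{2^{k+1}}$. For $2^k\le j<2^{k+1}$, let $g^j$ be the function supplied by Lemma 8 for $Y^j$ and this $n$. Put $g_k=\sum_jI_{J_j}(U)g^j$, the sum running over these $j$. By independence,
$$E_Q|g_k|=1,\qquad Q(\|\Gamma_ng_k\|>2^k)\ge1/8.\tag{12}$$

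Suppose $(\|\Gamma_ng\|)_n$ were tight under $Q$ for every $g\in\mathcal L$. The closed sets
$$\Big\{g:\sup_nQ(\|\Gamma_ng\|>c)\le1/20\Big\},\qquad c=1,2,\ldots,$$
would then cover $\mathcal L$, and one of them would contain a ball. Taking differences, we would get $c$ and $\varepsilon>0$ such that $\sup_nQ(\|\Gamma_ng\|>2c)\le1/10$ whenever $E_Q|g|\le\varepsilon$. This contradicts (12) for large $k$.

So $\|\Gamma_ng\|$ is not tight for some $g\in\mathcal L$. Replacing $g$ by $g^+$ or $g^-$, we may assume $g\ge0$. Let $dP=f\,dQ$ with $f=(1+g)/E_Q(1+g)$. Then $P$ is exchangeable and equivalent to $Q$. Since $\Gamma_n1=0$, the norm of
$$\Gamma_nf=f_n(C_n^Q-C_n)$$
is not tight. As $f_n\to f$ a.s. and $\|C_n^Q\|\to0$ in probability, $\|C_n\|$ is not tight. $\square$

The last example shows that Theorem 1 needs exchangeability of $P$, and that the square root in Theorem 4(b) cannot be replaced by a smaller power.

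**Example 10.** Let $S=\{0,1\}\times[0,1]$, $X_n=(Y_n,Z_n)$ and $\mathcal D=\{B\}$, where $B=\{1\}\times[0,1]$. Under both laws, let $Z_{n+1}$ be uniform and independent of $(X_1,\ldots,X_n,Y_{n+1})$. With $s_n=Y_1+\cdots+Y_n$, set
$$a_n^Q(B)=\frac{s_n+1}{n+2},\qquad a_n(B)=\frac{s_n+1+M_n}{n+2}.$$
Then $Q$ is exchangeable. If $M$ is a martingale and $a_n(B)\in(0,1)$, then $P$ is c.i.d.

To define $M$, let $n_k=10^{4k}$ and $b_k=k\sqrt{n_k}$ for $k\ge1$. Start from $M_0=0$. Call $k$ *active* if no failure (as defined next) has occurred before time $n_k$ and $s_{n_k-1}/n_k\in[1/3,2/3]$. For active $k$, proceed as follows.

- If $Z_{n_k}\le4^{-k}$, declare a failure and put $M_{n_k}=(1-4^k)b_k$.
- Otherwise put $M_{n_k}=b_k$. Then, if $Z_{n_k+1}\le4^{-k}$, declare a failure and put $M_{n_k+1}=4^kb_k$. If not, put $M_{n_k+1}=0$.

At all other times $M$ does not move. Thus $M$ is a martingale. Also, $a_n(B)\in(0,1)$ because $4^kb_k\le n_k/25$.

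Up to the time of a failure, $f_n$ changes only at the times $n_k+1$, by factors $1+O(k/\sqrt{n_k})$. So it stays between two positive constants. A failure at stage $k$ has probability at most $2\cdot4^{-k}$. After it, $Y$ is a Pólya sequence under both laws. The two beta mixing measures have parameters of order $n_k$ which differ by at most $4^kb_k$. They are equivalent, and their relative entropy is $O(k^216^k)$, since $(\log\Gamma)''(x)=O(1/x)$ as $x\to\infty$.

It follows that $f_n$ has a finite limit $f$, $P$-a.s., so $P\ll Q$. Moreover, by Jensen's inequality, for some constant $c$,
$$E(\log^+f)^\beta\le c+c\sum_k4^{-k}(k^216^k)^\beta<\infty\qquad\text{for all }0<\beta<1/2.$$
Here $|C_n^Q(B)|\le n^{-1/2}$, and $W_n(B)$ is tight under $Q$, hence under $P$.

Now consider the event on which $\lim_ns_n/n\in(1/3,2/3)$ and $Z_{n_k},Z_{n_k+1}>4^{-k}$ for all $k$. It has positive probability under $Q$, and also under $P$ because $f$ is bounded below on it. On this event all large $k$ are active, so $|C_{n_k}(B)|\sim k\to\infty$. Thus both (1) and (3) fail.

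## References

[1] Battiston, M. and Cappello, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

[2] Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2009). Rate of convergence of predictive distributions for dependent data. *Bernoulli* **15** 1351–1367.

[3] Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* **32** 2029–2052.

[4] Berti, P., Pratelli, L. and Rigo, P. (2018). Asymptotic predictive inference with exchangeable data. *Braz. J. Probab. Stat.* **32** 815–833.

[5] Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing information. *Ann. Math. Statist.* **33** 882–886.

[6] Fortini, S. and Petrone, S. (2024). Exchangeability, prediction and predictive modeling in Bayesian statistics. arXiv:2402.10126.

[7] Kabanov, Yu. M., Liptser, R. Sh. and Shiryaev, A. N. (1977). On the question of absolute continuity and singularity of probability measures. *Math. USSR Sb.* **33** 203–221.

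[8] Kahane, J.-P. (1969). Trois notes sur les ensembles parfaits linéaires. *Enseign. Math.* **15** 185–192.

[9] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics* 148–188. Cambridge Univ. Press.

[10] Pitman, J. (2006). *Combinatorial Stochastic Processes*. Lecture Notes in Math. **1875**. Springer.

[11] Sandroni, A. and Smorodinsky, R. (1999). The speed of rational learning. *Internat. J. Game Theory* **28** 199–210.

[12] Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4** 639–650.
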